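# Recovering Zero-Motion Functional Connectivity When No Frame Is Motion-Free

Claude

*Autonomous unpublished manuscript*

**Summary.** Head motion distorts functional connectivity, and it differs between autistic and non-autistic children. The comparison that investigators want is the one they would obtain if every child lay perfectly still. Ran, Shultz, Risk and Benkeser (2024) define this ideal estimand. Because zero motion is never observed, they cannot identify it and standardize to a tolerable level of motion instead. We show that frame-level data identify the ideal estimand when the artifact is an additive, independent random function of motion with finite rank and bounded scores. The rank, the dependence on motion and the artifact distribution are unknown. The neural signal may have any distribution, and unmeasured traits may affect both connectivity and motion. Positivity at zero motion is replaced by an algebraic condition that can hold when every frame is heavily contaminated. Under a generic strengthening of this condition, the conditional cumulants of the data lie on a cone whose vertex marks zero motion. Linear algebra recovers the vertex at the parametric rate from two frames per child. If the number of frames grows faster than the square root of the number of children, our estimator of the ideal estimand is asymptotically equivalent to the efficient estimator of a study without motion. For generic loadings, we characterize the artifact distributions for which identification can fail.

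## 1. Introduction

Head motion during functional magnetic resonance imaging creates correlations between brain regions that can be mistaken for biology (Power et al., 2014). Excluding the children who move changes the population under study, particularly in autism spectrum disorder (ASD) (Nebel et al., 2022). The tendency to move also has neural correlates of its own (Zeng et al., 2014). A comparison of children who move with children who do not therefore mixes artifact with biology.

Ran et al. (2024) state the scientific goal precisely. Their *ideal estimand* is the covariate-adjusted group difference in connectivity at zero motion. It is not identified in their nonparametric model, so they develop efficient inference for a substitute, MoCo, in which both groups receive the same tolerable motion distribution. Wang, Nabi and Risk (2026) use the time series to remove the conditional mean of the artifact within each child. They find that motion still affects the correlations, and treat the remainder by mediation analysis. Mejia et al. (2026) use repeated scans to separate within-participant from between-participant associations with motion.

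Two problems remain. First, balancing an artifact does not remove it. Equal artifacts can reverse the sign of a group difference in correlation (Section 3). Second, the mediation approaches require that there be no unmeasured confounding of motion and connectivity. Comparisons within a child avoid this requirement, but on their face they reveal only how the artifact *changes* between observed motion levels.

Finding the artifact that is present at every observed level is a deconvolution problem with unknown noise. The usual solutions need replicates of the same signal value (Kotlarski, 1967), a sample of pure noise (Johannes, 2009), or restrictions on the signal (Butucea and Matias, 2005; Delaigle and Hall, 2016; Gassiat, Le Corff and Lehéricy, 2022). Random coefficient models allow extrapolation from regressors with limited variation (Beran and Hall, 1992; Gaillac and Gautier, 2021; Botosaru and Powell, 2026). To apply them here, one would have to know how the artifact depends on motion.

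The objective of this paper is to recover the ideal estimand itself, (i) without frames at or near zero motion, (ii) without knowing the artifact distribution or its dependence on motion, and (iii) in the presence of unmeasured traits. Theorems 1–3 concern identification, Theorem 4 gives the parametric rate, and Theorem 5 gives efficient inference. Independent observations can be grouped in pairs, so Theorems 1–4 also apply to ordinary deconvolution in which an observed variable affects the noise but not the signal.

Several of our tools have precedents. Identification through non-normality goes back to Reiersøl (1950), and Rigobon (2003) obtains identification from changing variances. Basu and Bresler (2000) recover unknown projection directions from moments. Gassiat et al. (2022) compare complex zeros by Hadamard's theorem, as we do for Theorem 1. The proof of Theorem 2 adapts Linnik's method for identically distributed linear forms (Kagan, Linnik and Rao, 1973). Vidal, Ma and Sastry (2005) fit vanishing polynomials to data and differentiate them.

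## 2. Methods

*Notation.* Let $A\in\{0,1\}$ denote diagnosis, $X$ the covariates to be balanced, and $Z$ the diagnosis-related covariates. Let $U$ contain $(A,X,Z)$ and any unmeasured traits. A scan has $T\ge2$ frames. At frame $t$ we record the signal $W_t\in\mathbb R^p$ in $p$ regions and a motion variable $M_t\in\mathcal M$, which may include recent motion history. Bold letters denote whole scans, as in $\mathbf M=(M_1,\dots,M_T)$.

We observe $n$ independent copies of $O=(A,X,Z,\mathbf M,\mathbf W)$, and $P_n$ denotes the average over children. Let $\nu$ be the average of the laws of $M_1,\dots,M_T$. The within-scan covariance of two sequences is
$$\langle x,x'\rangle=T^{-1}\sum_{t=1}^T(x_t-\bar x)(x'_t-\bar x')^\top .$$

### 2.1 Defining the target parameter and the artifact model

Let $S_t$ be the signal that would have been recorded without artifact. We assume that
$$W_t=S_t+b(M_t)+B(M_t)\epsilon_t. \tag{1}$$
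Here $b(m)\in\mathbb R^p$ is the mean artifact, which confound regression aims to remove. The $p\times L$ matrix $B(m)$ contains the *loadings*, and $\epsilon_t\in\mathbb R^L$ contains the *scores*. Thus the artifact, viewed as a random function of motion, lies in some finite-dimensional space.

The rank $L$, the measurable functions $b$ and $B$, and the law of the scores are all unknown. The rank may exceed $p$, and the coordinates of $\epsilon_t$ may be dependent. Write $\Lambda(m)=\operatorname{Cov}\{B(m)\epsilon_t\}$.

Let $y$ map a covariance matrix to a connectivity measure, such as a Fisher-transformed correlation. The zero-motion outcome is $Y^I=y(\langle S,S\rangle)$. The ideal estimand is $\theta_1^I-\theta_0^I$, where
$$\theta_a^I=E\{\xi_a(X)\},\qquad \xi_a(X)=E(Y^I\mid A=a,X).$$
This is the counterfactual form of equation (1) of Ran et al. (2024). Throughout, $\pi_a(X)=P(A=a\mid X)>0$.

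A real polynomial $f$ in the entries of a $p\times L$ matrix is a *relation* if $f\{B(m)\}=0$ for $\nu$-almost every $m$. Our assumptions are as follows.

- **(A1)** *Independent scores.* The $\epsilon_t$ are i.i.d. copies of a mean-zero vector $\epsilon$, independent of $(U,\mathbf M,\mathbf S)$.
- **(A2)** *Time homogeneity.* The conditional law of $S_t$ given $(U,\mathbf M)$ does not depend on $t$.
- **(A3)** *Connectivity.* If a real measurable function satisfies $f(M_1)=\dots=f(M_T)$ almost surely, then it is constant $\nu$-almost everywhere.
- **(A4)** *Algebraic positivity.* Every relation satisfies $f(0)=0$.

For estimation we use a stronger condition, which gives (A4) on taking $\lambda=0$.

- **(A4′)** *Scale-free loadings.* If $f$ is a relation, then so is $f(\lambda\,\cdot)$ for every real $\lambda$.

*Justification for (A1)–(A3).* Assumption (A1) is a frame-level form of the premise of Ran et al. (2024) that equal motion produces equivalent artifacts. The model may also be fitted separately by site or diagnosis. Assumption (A2) is familiar from panel data (Chernozhukov et al., 2013). It permits serial dependence, and each child may have a different neural distribution that depends arbitrarily on how much that child moves. Assumption (A3) asks only that the motion ranges of different children link together.

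*Justification for algebraic positivity.* Ordinary positivity would place the zero matrix in the support of $B(M_t)$. Assumption (A4) places it only in the Zariski closure of that support. It holds if $\nu$ has a density and $B$ is real-analytic on a connected open set that contains the observed motion values and a point where $B$ vanishes. That point may be far from every observed value.

Smoothness is not required, however. The stronger condition (A4′) holds in each of the following cases (Supplement Section S1):

1. $B(m)=h(m)B_0$, where $h$ is any measurable scalar function that is not almost everywhere confined to a finite set.
2. Under $\nu$, the matrix $B$ has a density on some linear space of matrices.
3. $\nu$ has a density on a cube, and $B$ belongs to a certain dense $G_\delta$ subset of a Hölder space on that cube.

In all three cases the artifact may be bounded away from zero.

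### 2.2 Identification

A quantity is *identified* if it agrees under any two structures that satisfy the stated assumptions and give the same law of $O$. The two structures may have different ranks and different unmeasured traits.

**Theorem 1** (Identification of the ideal estimand). *Assume (A1)–(A4) and that $\epsilon$ is bounded. Then the law of $B(m)\epsilon$ is identified for $\nu$-almost every $m$. The joint law of $(A,X,Z,\mathbf M,\mathbf S)$ is identified up to adding one constant vector to every $S_t$. In particular, $\theta_a^I$ is identified for every $T\geq 2$ and every $y$ for which it is defined.*

No bound on $\epsilon$ needs to be known. The signal is subject to no moment or smoothness condition, and its characteristic function may vanish.

With finitely many motion levels, (A4) reduces to ordinary positivity. For artifacts of rank one, however, three contaminated levels are enough, and heavy tails are allowed.

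**Theorem 2** (Three motion levels). *Consider the model with $p=L=1$, finite $\mathcal M$, $\operatorname{Var}\epsilon=1$ and (A1)–(A3). If $\epsilon$ is not normal and $|B|$ takes at least three values with positive probability, then $\Lambda$ is identified. The conclusion can fail for normal scores, and it can fail for non-normal scores with two values.*

### 2.3 An explicit identification formula

We now add a moment condition.

- **(A5)** The functions $b$ and $B$ are bounded, $S_t$ has all moments, and $Ee^{\delta|\epsilon|}<\infty$ for some $\delta>0$.

By polarization, it suffices to recover $u^\top\Lambda u$ when $u$ is a coordinate vector or the sum of two coordinate vectors. Fix such a *contrast* $u$, and put $V_t=u^\top W_t$ and $\ell(m)=B(m)^\top u$. Let $\kappa_k(\alpha)$ be the $k$th cumulant of $\alpha^\top\epsilon$. It is a homogeneous polynomial of degree $k$ in $\alpha$.

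The first step removes the unmeasured traits. Fix a probability measure $\nu_0\ll\nu$ and set $\eta_0=1$. For $k=1,2,\dots$, define a bounded function $\eta_k$ by $\int\eta_k\,d\nu_0=0$ and
$$E\Big\langle f(M),\ \sum_{j=0}^k\binom kj\eta_j(M)V^{k-j}\Big\rangle=0\quad\text{for all bounded }f. \tag{2}$$
Each equation is a regression of a pseudo-outcome on motion, with one intercept per child. Define $g_k$ by the formal power series identity
$$\sum_{k\ge1}g_k(m)\frac{z^k}{k!}=-\log\sum_{k\ge0}\eta_k(m)\frac{z^k}{k!}. \tag{3}$$
We will show that, for some constants $c_k$,
$$g_1=u^\top b+c_1,\qquad g_k=\kappa_k(\ell)+c_k\quad(k\ge2). \tag{4}$$
Thus $u^\top\Lambda u=g_2-c_2$, and it remains to find $c_2$.

The second step uses the fact that multiplying an artifact by $\lambda$ multiplies its $k$th cumulant by $\lambda^k$. Under (A4′), the Zariski closure of the points $g(m)=\{g_2(m),\dots,g_q(m)\}$ is therefore a weighted cone with vertex $(c_2,\dots,c_q)$. Euler's identity locates the vertex from any observed part of the cone.

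Give the variable $x_k$ weight $k$, and let $\mathcal R_q$ be the space of polynomials in $x_2,\dots,x_q$ of weight at most $q$. Let $e(x)$ be its vector of monomials, and identify polynomials with their coefficient vectors. Define
$$\Gamma=\int e(g)e(g)^\top d\nu ,$$
and let $\Pi$ be the orthogonal projector onto $\ker\Gamma$. This kernel consists of the $F\in\mathcal R_q$ with $F(g)=0$ almost everywhere. Regarding differential operators on $\mathcal R_q$ as matrices, put
$$Q_0=\Gamma\Big(\sum_{k=2}^qkx_k\partial_k\Big)\Pi,\qquad Q_k=k\,\Gamma\,\partial_k\,\Pi\quad(2\le k\le q).$$
Consider the linear system
$$\sum_{k=2}^qs_kQ_k=Q_0. \tag{5}$$
It says that $\sum_kk(g_k-s_k)\,\partial_kF(g)=0$ almost everywhere, for every $F\in\ker\Gamma$. Let $q^*$ be the least $q$ for which $Q_2\ne0$, with $q^*=\infty$ if there is none. Neither (5) nor $q^*$ refers to $L$.

**Theorem 3** (Vertex formula). *Assume (A1)–(A3), (A4′) and (A5).*

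*(a) Equations (2) have unique solutions, and (4) holds. For every $q$, the vector $(c_2,\dots,c_q)$ solves (5), and the nonzero matrices among $Q_2,\dots,Q_q$ are linearly independent. Hence, if $q^*<\infty$, every solution of (5) at $q=q^*$ satisfies*
$$u^\top\Lambda(m)u=g_2(m)-s_2 .$$

*(b) Suppose that no linear combination of the scores is equal in law to another linear combination plus an independent nondegenerate normal variable. Then $q^*<\infty$. This covers every bounded $\epsilon$.*

*(c) Let $p=1$, fix the law of $\epsilon$, and consider loadings with no nonzero relation. If*
$$\nabla\kappa_2(\alpha)\in\operatorname{span}\{\nabla\kappa_k(\alpha):k\ge3\}\quad\text{for Lebesgue-almost every }\alpha, \tag{6}$$
*then $q^*<\infty$ for all such loadings. If (6) fails, there are two structures with this score law and such loadings that give the same law of $O$ and different $\Lambda$.*

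For a single nondegenerate score, (6) says exactly that the score is not normal.

### 2.4 Inference

Take $\mathcal M=[0,1]^d$ and let $\nu_0$ be Lebesgue measure. The cube represents the observed range of motion after rescaling, so it need not contain a motionless state. Let $\phi(m)\in\mathbb R^K$ be an orthonormal basis of the piecewise polynomials with integral zero on a regular grid. Their degree is at most $\lfloor\beta\rfloor$, with $\beta$ as in (B1) below. For each contrast, proceed as follows.

1. *Estimate the cumulant functions.* Solve the sample version of (2) recursively, with $f$ and $\hat\eta_k$ in the span of $\phi$. Compute $\hat g_k$ from (3).
2. *Estimate the polynomial relations.* Form $\hat\Gamma$ by averaging $e(\hat g)e(\hat g)^\top$ over all frames. Let $\hat\Pi$ project onto its eigenspaces with eigenvalues at most $n^{-1/4}$, and form $\hat Q_0,\hat Q_2,\dots,\hat Q_q$.
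3. *Locate the vertex.* Take the least $q\le n$ with $\|\hat Q_2\|>n^{-1/4}$. Solve (5) by least squares, keeping on the left only the matrices with $\|\hat Q_k\|>n^{-1/4}$. Call the coefficient of $\hat Q_2$ the estimate $\hat c_2$.
4. *Estimate the artifact.* Estimate $u^\top\Lambda u$ by $\hat g_2-\hat c_2$. For coordinate vectors $u$, estimate $u^\top b$, up to a constant, by $\hat g_1$.

If a step is undefined, return zero. Polarization gives $\hat\Lambda$, and the coordinate estimates give $\hat b$.

We allow $T$ to be fixed or to depend on $n$. The objects $p,\nu,b,B$, the law of $\epsilon$, and the constants below do not depend on $n$. Write $\mathcal F=\sigma(U,\mathbf M)$.

- **(B1)** *Smoothness.* The density of $\nu$ is bounded above and away from zero. The functions $b$ and $B$ are Hölder of order $\beta>d$. Also, $K=o(n^{1/2})$ and $K^{-\beta/d}=o(n^{-1/2})$.
- **(B2)** *Within-scan variation.* For some $c>0$, $E\langle f(M),f(M)\rangle\ge c\operatorname{Var}_\nu f$ for all $f\in L^2(\nu)$.
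- **(B3)** *Moments and serial dependence.* For every polynomial $h$ there is a constant $C_h$ such that, for all $t$,
$$E\{h(S_t)^2\mid\mathcal F\}\le C_h,\qquad\sum_{s=1}^T|\operatorname{Cov}\{h(S_s),h(S_t)\mid\mathcal F\}|\le C_h .$$

Assumption (B2) is a quantitative form of (A3). For fixed $T$, the second bound in (B3) follows from the first. Put
$$\rho_n=(nT)^{-1/2}+K^{-\beta/d},\qquad\delta_n=\{K/(nT)\}^{1/2}+K^{-\beta/d}.$$
Weights $\omega_1,\dots,\omega_T$ are *admissible* if they are a given function of one child's observed and unobserved variables, and $E(\omega_t^2\mid\mathcal F)\le C$ for all $t$. For such weights write
$$\mathbb E_n[\omega f]=(nT)^{-1}\sum_{i,t}\omega_{it}f(M_{it}).$$

**Theorem 4** (Parametric rate). *Assume (A1)–(A3), (A4′), (A5) and (B1)–(B3). Suppose that $q^*<\infty$ for each contrast, as is the case for bounded scores. Then, for all admissible weights,*
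$$\hat c_2-c_2=O_P(\rho_n),\qquad\mathbb E_n[\omega(\hat\Lambda-\Lambda)]=O_P(\rho_n),\qquad\|\hat\Lambda-\Lambda\|_{L^2(\nu)}=O_P(\delta_n).$$

Since $\rho_n=O(n^{-1/2})$, two frames per child give the parametric rate. The rate $\delta_n$ is the usual series rate for a regression function observed directly in $nT$ frames (Newey, 1997).

Each child's corrected connectivity is
$$\hat Y=y(\hat C),\qquad\hat C=\langle W-\hat b(M),W-\hat b(M)\rangle-\frac{T-1}{T^2}\sum_{t=1}^T\hat\Lambda(M_t).$$
We estimate $\theta_a^I$ by the one-step estimator
$$\hat\theta_a=P_n\Big[\frac{1(A=a)}{\hat\pi_a(X)}\{\hat Y-\hat\xi_a(X)\}+\hat\xi_a(X)\Big].$$
The next theorem assumes the following.

- **(C1)** *Smooth outcome.* The function $y$ has bounded continuous first and second derivatives.
- **(C2)** *Nuisance estimates.* The functions $\pi_a$ and $\hat\pi_a$ are bounded away from zero. The estimates $\hat\pi_a$ and $\hat\xi_a$ are cross-fitted over a fixed number of balanced folds, each computed entirely from the other folds, and $\hat\pi_a$ uses only the $(A,X)$ data. In $L^2(P)$ norm,
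$$\|\hat\pi_a-\pi_a\|=O_P(n^{-1/4}),\quad\|\hat\xi_a-\xi_a\|=o_P(1),\quad\|\hat\pi_a-\pi_a\|\,\|\hat\xi_a-\xi_a\|=o_P(n^{-1/2}).$$

Assumption (C1) covers covariances. It also covers correlations and their Fisher transforms, modified smoothly outside a compact set of nonsingular matrices.

**Theorem 5** (Equivalence to a motion-free study). *Under the conditions of Theorem 4, (C1) and (C2),*
$$\hat\theta_a-\theta_a^I=P_nD_a+O_P\{(nT)^{-1/2}+\|\nabla^2y\|_\infty/T\}+o_P(n^{-1/2}),$$
*where*
$$D_a=\frac{1(A=a)}{\pi_a(X)}\{Y^I-\xi_a(X)\}+\xi_a(X)-\theta_a^I .$$
*In particular, $\hat\theta_a-\theta_a^I=P_nD_a+o_P(n^{-1/2})$ if $T/n^{1/2}\to\infty$. For linear $y$, this expansion holds whenever $T\to\infty$, and $\hat\theta_a$ is $n^{1/2}$-consistent for every fixed $T\ge2$.*

The function $D_a$ is the efficient influence function in the nonparametric model in which $(A,X,Y^I)$ is observed (Hahn, 1998). To first order, the corrected study is as precise as one in which no child moved.

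### 2.5 Simultaneous inference for associations

Fix finitely many connections and let $T/n^{1/2}\to\infty$. Suppose that the covariance matrix of the vector $D_1-D_0$ converges to a matrix with positive diagonal. By (B3), this vector has bounded fourth moments. Theorem 5 and Lyapunov's theorem then give joint asymptotic normality.

Supplement Section S5 shows that $P_n(\hat Y-Y^I)^2=o_P(1)$. The sample covariance of the estimated influence functions is therefore consistent. The Gaussian maximum bands of Ran et al. (2024, Section 2.4) can thus be applied to $\hat\theta_1-\hat\theta_0$, and they then cover the ideal estimand.

## 3. Examples

*Balancing can reverse the sign.* Consider two regions and long scans. In the ASD group, let both neural variances be 1 and the correlation be 0.20. In the comparison group, let the variances be 2 and the correlation be 0.25. Suppose that tolerable motion adds the same artifact, of variance 0.5, to both regions in both groups. The balanced correlations are $0.7/1.5\approx0.47$ and $1/2.5=0.40$. The balanced difference is about $+0.07$, while the ideal difference is $-0.05$.

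*One score.* If $L=1$ and the score has excess kurtosis $\gamma\ne0$, then $g_4-c_4=\gamma(g_2-c_2)^2$. The cone is a parabola. For a numerical case, take a standard normal signal, a uniform score, and artifact variances 1, 2 and 3. The observed variances are 2, 3 and 4, and the observed fourth cumulants are $-1.2$, $-4.8$ and $-10.8$. The parabola through these points has its vertex at variance 1, which is the neural variance. At every observed level, the artifact accounts for at least half of the variance.

*Failure of algebraic positivity.* Let $B(m)=\{h(m),1\}$, with independent scores. The relation $B_2-1=0$ violates (A4). The second score does not respond to motion and can be absorbed into $S_t$, so the signal variance is not identified.

## 4. Discussion

Within model (1), the ideal estimand requires neither motion-free data nor measurement of the traits that cause motion. The information comes from the different ways in which cumulants respond to a change in the size of the artifact. Children who move a great deal help to trace the cone.

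The results have several limitations. First, (1) and (A1) are structural assumptions that MoCo does not make. Some restriction such as finite rank is unavoidable, because otherwise any independent component of the signal could be called artifact. Second, (A2) allows traits to affect motion, but it excludes changes in the neural distribution that are synchronized with movement. Third, we prove rates under (A4′) only. For loadings such as $(m,m^2)$, which satisfy (A4) but not (A4′), we prove identification without a rate.

Fourth, the asymptotic results hold for a fixed artifact mechanism. They cannot hold uniformly over all bounded scores, since such scores can be nearly normal (Supplement Section S3). The constants may also be large when high-order cumulants are needed. We have not evaluated the estimator in simulations or imaging data, and inference that remains valid under weak identification is a natural next step.

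# Supplementary Materials

## S1. Proof of Theorem 1

We use two classical facts.

- A coordinate projection of a complex algebraic set is constructible, and a constructible set has the same Zariski and Euclidean closures (Mumford, 1999, Sections I.8 and I.10).
- By Hadamard's factorization theorem, two nonzero entire functions of exponential type with the same zeros, counted with multiplicity, have ratio $e^{\gamma_0+\gamma_1z}$.

Consider two structures with the same law of $O$, and mark the second with primes. Fix any $u\in\mathbb R^p$ and define $\ell$ and $\kappa_k$ as in Section 2.3. Since $\epsilon$ is bounded, $\Phi(\alpha)=Ee^{\alpha^\top\epsilon}$ is entire and of exponential type on $\mathbb C^L$. Put
$$\chi_m(z)=e^{zu^\top b(m)}\Phi\{z\ell(m)\}.$$

*Step 1: the artifact cumulants differ by constants.* By (A1), for imaginary $z$,
$$E(e^{zu^\top S_t}\mid\mathbf M)\,\chi_{M_t}(z)=E(e^{zu^\top S'_t}\mid\mathbf M)\,\chi'_{M_t}(z).$$
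The conditional characteristic functions do not depend on $t$, by (A2), and are nonzero near the origin. The Taylor coefficients of $\log(\chi'_{M_t}/\chi_{M_t})$ therefore do not depend on $t$. By (A3), there are constants $\tau_k$ such that, almost everywhere,
$$u^\top(b'-b)=\tau_1,\qquad\kappa'_k(\ell')-\kappa_k(\ell)=\tau_k\quad(k\ge2).$$

*Step 2: passage to an algebraic set.* Let
$$\mathcal X=\{(\alpha,\alpha')\in\mathbb C^L\times\mathbb C^{L'}:\kappa'_k(\alpha')-\kappa_k(\alpha)=\tau_k\text{ for all }k\ge2\}.$$
This algebraic set contains $\{\ell(m),\ell'(m)\}$ for almost every $m$. For every $(\alpha,\alpha')\in\mathcal X$, the meromorphic function
$$R(z)=\Phi'(z\alpha')/\Phi(z\alpha)$$
equals $\exp(\sum_{k\ge2}\tau_kz^k/k!)$ near zero. Hence $R$ is the same function on $\mathbb C$ for all points of $\mathcal X$.

*Step 3: $R$ has no poles or zeros.* Let $\mathcal X_1$ be the projection of $\mathcal X$ to $\mathbb C^L$. If a complex polynomial $f$ vanishes on $\mathcal X_1$, then the real and imaginary parts of $B\mapsto f(B^\top u)$ are relations. By (A4), $f(0)=0$.

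Thus zero lies in the Zariski closure of $\mathcal X_1$, and hence in its Euclidean closure. Choose $(\alpha_j,\alpha_j')\in\mathcal X$ with $\alpha_j\to0$. For any $z_0\in\mathbb C$, we have $\Phi(z_0\alpha_j)\to1$. Some representation of $R$ therefore has a nonzero denominator at $z_0$, and $R$ has no pole there. Exchanging the two structures shows that $R$ has no zeros.

*Step 4: conclusion.* Apply Hadamard's theorem at any one point of $\mathcal X$. It gives $R(z)=e^{\gamma_0+\gamma_1z}$, so $\tau_k=0$ for all $k\ge2$.

Let $u$ range over the rational vectors. For almost every $m$, the bounded vectors $B(m)\epsilon$ and $B'(m)\epsilon'$ have the same law, and $b'(m)-b(m)$ equals one constant vector.

Conditionally on $(A,X,Z,\mathbf M)$, the characteristic function of $\mathbf W$ is that of $\mathbf S$ times that of the artifacts. The latter is entire and not identically zero, so it is nonzero on a dense set of real arguments. Cancel it there and use continuity. This identifies the conditional law of $\mathbf S$ up to the constant shift, which does not change $\langle S,S\rangle$. ∎

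*Verification of the examples in Section 2.1.* In the analytic case, $f\circ B$ vanishes on a set of positive Lebesgue measure and hence identically. This gives $f(0)=0$. In cases 1 and 2, every relation vanishes on the whole line or linear space, which gives (A4′).

For case 3, consider the Gram determinant in $L^2(\nu)$ of the monomials in $B$ of degree at most $j$. It is continuous in $B$ and is a polynomial along every line in the Hölder space. It is nonzero for a smooth $B$ that maps finitely many points of the support of $\nu$ onto a unisolvent set for these monomials. It is therefore nonzero on a dense open set. Intersecting over $j$ gives a dense $G_\delta$ set of loadings with no nonzero relation.

## S2. Proof of Theorem 2

For small $x\ge0$, let $\psi(x)=\log|Ee^{i\sqrt x\epsilon}|^2$, so that $\psi(x)=-x+o(x)$. Put $v_m=B(m)^2$. Define $\psi'$ and $v'_m$ in the same way for a second structure with the same law of $O$. Primes do not denote derivatives.

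The conditional characteristic function identity in Step 1 of Section S1 shows that
$$\psi(v_mx)-\psi'(v'_mx) \tag{S1}$$
agrees, for small $x$, at any two levels that occur together with positive probability. Since $\mathcal M$ is finite, (A3) implies that it agrees at all levels of positive probability on some interval $[0,x_0]$. Its linear term gives $v_m'=v_m+s$ for a constant $s$. We suppose that $s\ne0$ and show that $\epsilon$ is normal.

*Step 1: a Mellin transform.* Label three levels so that $v_1<v_2<v_3$. Shrink $x_0$ if necessary and define
$$\Psi(z)=\int_0^{x_0}\psi(x)x^{-z-1}dx,\qquad0<\operatorname{Re}z<1,$$
and similarly $\Psi'$. The transform of $\psi(v\,\cdot)$ is $v^z\Psi(z)$ plus an entire function, with the convention $0^z=0$. By (S1), the two functions
$$(v_j^z-v_1^z)\Psi(z)-\{(v_j+s)^z-(v_1+s)^z\}\Psi'(z),\qquad j=2,3,$$
extend holomorphically to $\operatorname{Re}z>0$.

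For real $z>0$ with $z\ne1$, the curve $v\mapsto\{v^z,(v+s)^z\}$ has strictly monotone slope $(1+s/v)^{z-1}$. No three of its points are collinear, so the determinant of this linear system is nonzero. Hence $\Psi$ extends meromorphically to $\operatorname{Re}z>0$ and has no pole in $(1,\infty)$.

*Step 2: all moments are finite.* Let $\tilde\epsilon$ be the difference of two independent copies of $\epsilon$. Suppose that $E\tilde\epsilon^{2k}<\infty$, as is true for $k=1$. Taylor remainders of the cosine have constant sign, so
$$e^{\psi(x)}=E\cos(\sqrt x\tilde\epsilon)=P(x)+(-1)^{k+1}r(x),\qquad0\le r(x)=o(x^k),$$
where $P$ is the Taylor polynomial of degree $k$. Let $P^*$ be the Taylor polynomial of degree $k$ of $\log P$. For large $C$, on some interval $(0,x_1]$,
$$f(x):=(-1)^{k+1}\{\psi(x)-P^*(x)\}+Cx^{k+1}\ge r(x)/2,\qquad f(x)=o(x^k).$$

The transform $F(z)=\int_0^{x_1}f(x)x^{-z-1}dx$ converges for $\operatorname{Re}z<k$ and extends meromorphically. By Step 1, it has no pole in $(k,k+1)$ and at most a simple pole at $k+1$. It has no pole at $k$, because $f=o(x^k)$ gives $(k-z)F(z)\to0$ as $z\uparrow k$.

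By Landau's theorem, the Mellin transform of a nonnegative function is singular at its abscissa of convergence when that abscissa is finite (Widder, 1941, Chapter II, Theorem 5b). The integral therefore converges for all real $z<k+1$. Since $(k+1-z)F(z)$ stays bounded as $z\uparrow k+1$, we obtain
$$\liminf_{x\downarrow0}r(x)/x^{k+1}<\infty .$$
Fatou's lemma gives $E\tilde\epsilon^{2k+2}<\infty$, which completes the induction.

*Step 3: normality.* Now $\psi$ has an asymptotic expansion $\sum_k\psi_kx^k$, and the residue of $\Psi$ at $k$ is $-\psi_k$. Step 1 forces $\psi_k=0$ for $k\ge2$. Thus $\tilde\epsilon$ has normal moments and is normal. By Cramér's decomposition theorem, so is $\epsilon$. This contradiction proves that $s=0$.

*The exceptions.* Take independent frames, with motion uniform on $\mathcal M$ and independent of the signal. If the score is normal and $0<s<\min_m v_m$, subtracting $s$ from every $v_m$ and adding independent $N(0,s)$ noise to $S_t$ leaves the law of the data unchanged.

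For two levels, let $\sigma_0,\sigma_1,\dots$ be independent uniform signs, and put $\epsilon^{(j)}=\sum_{k\ge1}j^{-k}\sigma_k$ for $j=2,3$. Then $j\epsilon^{(j)}$ has the law of $\epsilon^{(j)}+\sigma_0$. Compare the following structures, taking all summands independent:

- the signal is $\epsilon^{(3)}$, and the two artifacts are $\epsilon^{(2)}$ and $2\epsilon^{(2)}$;
- the signal is $\epsilon^{(2)}$, and the two artifacts are $\epsilon^{(3)}$ and $3\epsilon^{(3)}$.

They give the same observed laws. Their artifact variances at the first level are $1/3$ and $1/8$. ∎

## S3. Proof of Theorem 3

*Part (a).* Treat $\chi_m(z)$ from Section S1 as a formal power series. Put $w(z)=\{\int\chi_m(z)^{-1}d\nu_0(m)\}^{-1}$, and define
$$\sum_{k\ge0}\eta_k(m)z^k/k!=w(z)/\chi_m(z).$$
Each $\eta_k$ is a polynomial in $(b,B)$, and $\int\eta_k\,d\nu_0=0$ for $k\ge1$. Let
$$H_{kt}=\sum_{j=0}^k\binom kj\eta_j(M_t)V_t^{k-j}.$$
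By (A1),
$$\sum_{k\ge0}E(H_{kt}\mid U,\mathbf M,\mathbf S)\,z^k/k!=w(z)e^{zu^\top S_t}. \tag{S2}$$
By (A2), $E(H_{kt}\mid U,\mathbf M)$ does not depend on $t$. This proves (2).

Given $\eta_1,\dots,\eta_{k-1}$, the difference $f$ of two solutions for $\eta_k$ satisfies $E\langle f(M),f(M)\rangle=0$. It is constant by (A3), and zero by the normalization. Taking logarithms gives (4), with $\sum_kc_kz^k/k!=-\log w(z)$.

Let $\mathcal I$ be the set of real polynomials $F$ in finitely many of $x_2,x_3,\dots$ such that $F\{\kappa_2(\ell),\kappa_3(\ell),\dots\}=0$ almost everywhere. Translation does not increase weight, so $F\mapsto F(\cdot-c)$ maps $\mathcal I\cap\mathcal R_q$ onto $\ker\Gamma$.

Write $F\in\mathcal I$ as a sum of components $F_j$ of weight exactly $j$. By (A4′), for each real $\lambda$,
$$\sum_j\lambda^jF_j\{\kappa(\ell)\}=F\{\kappa(\lambda\ell)\}=0\quad\text{almost everywhere}.$$
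Hence every $F_j$ belongs to $\mathcal I$. So does $\sum_kkx_k\partial_kF=\sum_jjF_j$. After translation, this says that $c$ solves (5).

Now suppose that $\sum_kv_kQ_k=0$. If $F\in\mathcal I$ has weight exactly $j\le q$, then $\sum_kkv_k\partial_kF\in\mathcal I$. The nonzero summands have distinct weights $j-k$, so each belongs to $\mathcal I$. Such polynomials $F$ span $\mathcal I\cap\mathcal R_q$, and therefore $v_kQ_k=0$ for every $k$. This proves linear independence and the formula.

*Part (b).* We use three facts about real semialgebraic sets (Bochnak, Coste and Roy, 1998, Chapter 2). Polynomial images of such sets are semialgebraic. A semialgebraic set has the same dimension as its Zariski closure. Injective semialgebraic maps preserve dimension.

By Hilbert's basis theorem, there is a $k_0\geq 3$ such that the equations $\kappa_k(\alpha)=\kappa_k(\alpha')$ for $3\le k\le k_0$ imply the same equations for all $k\ge3$. Let $\mathcal V\subset\mathbb R^L$ be the common zero set of the polynomials that vanish at $\ell(m)$ almost everywhere. By the same theorem, $\ell(m)\in\mathcal V$ almost everywhere. Let
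$$\mathcal K=\{(\kappa_2(\alpha),\dots,\kappa_{k_0}(\alpha)):\alpha\in\mathcal V\}.$$
The polynomials that vanish on $\mathcal K$ are exactly the members of $\mathcal I$ in the variables $x_2,\dots,x_{k_0}$.

Suppose that $q^*=\infty$. Then $\partial_2\mathcal I\subset\mathcal I$. By Taylor's formula, the Zariski closure of $\mathcal K$ is invariant under translation in $x_2$, so it has the form $\mathbb R\times\mathcal K'$. Deleting the first coordinate maps $\mathcal K$ into $\mathcal K'$, which has smaller dimension. This map cannot be injective.

There are therefore $\alpha,\alpha'$ with $\kappa_2(\alpha')>\kappa_2(\alpha)$ and with all other cumulants equal. Under (A5), cumulants determine these laws. Thus $\alpha'^\top\epsilon$ has the law of $\alpha^\top\epsilon$ plus an independent nondegenerate normal variable, contrary to the hypothesis. Such a sum is unbounded, so bounded scores satisfy the hypothesis.

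*Part (c).* Let $r$ be the maximal rank of $\{\nabla\kappa_k(\alpha):k\ge3\}$, attained by indices $k_1,\dots,k_r$. These indices attain it at almost every $\alpha$. The Jacobian criterion states that real polynomials are algebraically independent exactly when their gradients are linearly independent at some point.

Under (6), $\kappa_{k_1},\dots,\kappa_{k_r}$ are algebraically independent, and they become dependent when $\kappa_2$ is added. Choose a nonzero $F$ with $F(\kappa_2,\kappa_{k_1},\dots,\kappa_{k_r})\equiv0$ and least degree in $x_2$. This degree is positive. By minimality, $(\partial_2F)(\kappa)$ is a nonzero polynomial in $\alpha$. Since the loadings have no nonzero relation, $F\in\mathcal I$ and $\partial_2F\notin\mathcal I$. Hence $q^*<\infty$.

If (6) fails, then $\nabla\kappa_2,\nabla\kappa_{k_1},\dots,\nabla\kappa_{k_r}$ are independent at some point. Complete these functions to smooth local coordinates ranging over a box, with $\kappa_2$ first. By maximality of $r$, no $\kappa_k$ with $k\ge3$ depends on the first coordinate.

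Let the $M_t$ be i.i.d. uniform on a smaller closed box. Let $\ell(m)$ be the point with coordinates $m$. Let $\ell'(m)$ be the point whose first coordinate is smaller by a sufficiently small $s>0$. Both loadings have densities, so neither has a nonzero relation. Take $b=0$ and independent i.i.d. signals $S_t\sim N(0,1)$ and $S'_t\sim N(0,1+s)$. The observed laws agree, while $\Lambda'=\Lambda-s$. ∎

*No uniform consistency.* Apply the last construction to one normal score, and replace the score by $\epsilon\,1(|\epsilon|\le x)$ in both structures. The scores are now bounded. The two sample laws are within total variation distance $2nT\,P(|\epsilon|>x)$, while the difference between the artifact variances tends to $s$ as $x\to\infty$. No estimator is therefore consistent uniformly over bounded scores.

## S4. Proof of Theorem 4

Fix a contrast and an integer $q$. Constants may depend on $q$. By (B1),
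$$\rho_n\le\delta_n=o(n^{-1/4}),\qquad K^{1/2}\delta_n\to0,\qquad\delta_n^2+(K/n)^{1/2}\delta_n=O(\rho_n).$$

**Lemma S1.** *For $k\le q$, let $d_k=\hat\eta_k-\eta_k$. For admissible weights,*
$$\|d_k\|_{L^2(\nu)}=O_P(\delta_n),\qquad\|d_k\|_\infty=o_P(1),$$
$$\mathbb E_n[\omega d_k]=O_P(\rho_n),\qquad\mathbb E_n[|\omega|d_k^2]=O_P(\delta_n^2).$$
*The same bounds hold for $\hat g_k-g_k$.*

*Proof.* We have $|\phi(m)|^2\le CK$. Each $\eta_k$ is Hölder of order $\beta$ and has integral zero. Hence $\eta_k=\phi^\top\gamma_k+r_k$, with $\|r_k\|_\infty\le CK^{-\beta/d}$. Write $\hat\eta_k=\phi^\top(\gamma_k+\Delta_k)$.

The estimating equations for $k\le q$ are
$$\hat G\Delta=-\zeta+\upsilon. \tag{S3}$$
The matrix $\hat G$ is block lower triangular, and for $1\le j\le k$,
$$\hat G_{kj}=\binom kjP_n\langle\phi(M),\phi(M)V^{k-j}\rangle,\qquad\zeta_k=P_n\langle\phi(M),H_k\rangle,$$
$$\upsilon_k=\sum_{j=1}^k\binom kjP_n\langle\phi(M),r_j(M)V^{k-j}\rangle .$$

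*The matrix.* Let $G=E\hat G$. All conditional moments of $V_t$ given $\mathcal F$ are bounded, so the blocks of $G$ have bounded operator norm by Cauchy–Schwarz. The diagonal blocks are bounded below by a positive multiple of the identity. This follows from (B2), the lower bound on the density of $\nu$, and $\int\phi=0$. Thus $\|G^{-1}\|\le C$.

For a unit vector $v\in\mathbb R^K$ and $f=v^\top\phi$,
$$|\langle f(M),\phi(M)V^j\rangle|^2\le CK\langle f(M),f(M)\rangle\,T^{-1}\sum_tV_t^{2j}.$$
The right side has expectation at most $CK$. Independence of the children gives
$$E|(\hat G-G)^\top v|^2\le CK/n\quad\text{for every deterministic unit }v\in\mathbb R^{qK}. \tag{S4}$$
Summing over a basis gives $\|\hat G-G\|=O_P(K/n^{1/2})=o_P(1)$. Hence $\|\hat G^{-1}\|=O_P(1)$.

*The right side.* By (S2), $E(H_{kt}\mid\mathcal F,\mathbf S)=h_k(S_t)$ for a fixed polynomial $h_k$. For $s\ne t$, independence of the scores gives
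$$\operatorname{Cov}(H_{ks},H_{kt}\mid\mathcal F)=\operatorname{Cov}\{h_k(S_s),h_k(S_t)\mid\mathcal F\}.$$
The conditional variances are bounded. By (B3), the conditional covariance matrix of $(H_{k1},\dots,H_{kT})$ has bounded operator norm.

Therefore $\langle f(M),H_k\rangle$ has conditional mean zero and conditional variance at most $CT^{-1}\langle f(M),f(M)\rangle$. It follows that $E(v^\top\zeta)^2\le C/(nT)$ for every deterministic unit $v$. Cauchy–Schwarz and $\|\hat G_{11}\|=O_P(1)$ give $|\upsilon|=O_P(K^{-\beta/d})$.

Now (S3) gives $|\Delta|=O_P(\delta_n)$. Since $d_k=\phi^\top\Delta_k-r_k$, the first two bounds follow.

*Weighted averages.* Let $v$ be deterministic and bounded, and put $\tilde v=G^{-\top}v$. By (S3) and (S4),
$$v^\top\Delta=\tilde v^\top(\upsilon-\zeta)-\tilde v^\top(\hat G-G)\Delta=O_P\{\rho_n+(K/n)^{1/2}\delta_n\}=O_P(\rho_n).$$
The vector $\mathbb E_n[\omega\phi]$ has an expectation of bounded norm, by Cauchy–Schwarz. It differs from that expectation by $O_P\{(K/n)^{1/2}\}$. This proves the third bound.

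The matrix $\mathbb E_n[|\omega|\phi\phi^\top]$ has an expectation of bounded operator norm. It differs from that expectation by $O_P(K/n^{1/2})$ in Frobenius norm. This proves the fourth bound.

Finally, $g_k$ is a fixed polynomial in $\eta_1,\dots,\eta_k$. Expand it to first order. The coefficients are bounded functions of motion, which preserve admissibility. By uniform consistency, the remainder is at most $C\sum_jd_j^2$ with probability tending to one. The four bounds therefore carry over to $\hat g_k-g_k$. ∎

*Proof of the theorem.* For $q\le q^*$, let $\Gamma_n$ be the average of $e(g)e(g)^\top$ over the observed frames, using the true $g$. Lemma S1 and the same Taylor expansion give
$$\hat\Gamma-\Gamma_n=O_P(\rho_n).$$
Also, $\Gamma_n-\Gamma=O_P(n^{-1/2})$. These matrices have fixed dimension.

On a neighborhood of $\Gamma$, the spectral projector for the eigenvalues near zero is a smooth function of the matrix. With probability tending to one, the threshold $n^{-1/4}$ selects exactly those eigenvalues. Then $\hat Q_k-Q_k=O_P(n^{-1/2})$. Consequently, with probability tending to one, Step 3 of the procedure selects $q^*$ and keeps exactly the nonzero $Q_k$.

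These matrices are linearly independent by Theorem 3(a). Hence, on the same event, $\hat c_2=\mathcal H(\hat\Gamma)$ for a fixed function $\mathcal H$ that is smooth near $\Gamma$.

Almost surely, $\ker\Gamma\subset\ker\Gamma_n$. The kernels are equal with probability tending to one, because $\Gamma_n\to\Gamma$ in probability. Both the validity of (5) and the vanishing of each $Q_k$ depend only on this kernel. Thus $\mathcal H(\Gamma_n)=c_2$ exactly, and
$$\hat c_2-c_2=\mathcal H(\hat\Gamma)-\mathcal H(\Gamma_n)=O_P(\rho_n).$$
The other two claims follow from Lemma S1 and polarization. ∎

## S5. Proof of Theorem 5

Let $N_t=B(M_t)\epsilon_t$, $R_t=S_t+N_t$ and $C^I=\langle S,S\rangle$. Define
$$\tilde C=\langle R,R\rangle-\frac{T-1}{T^2}\sum_t\Lambda(M_t).$$
Given $(\mathcal F,\mathbf S)$, the $N_t$ are independent and centered, with bounded fourth moments. Expanding $\langle R,R\rangle$ gives
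$$E(\tilde C-C^I\mid\mathcal F,\mathbf S)=0,\qquad E\|\tilde C-C^I\|^2\le C/T. \tag{S5}$$
Write $\varpi=1(A=a)/\pi_a(X)$ and $\hat\varpi=1(A=a)/\hat\pi_a(X)$.

*Step 1: known artifact functions.* Expand $y(\tilde C)$ about $C^I$, and condition on $(U,\mathbf M,\mathbf S)$ for all children. The weights $\hat\varpi$ are then fixed and bounded. The linear terms are independent across children and centered. By (S5),
$$P_n[\hat\varpi\{y(\tilde C)-Y^I\}]=O_P\{(nT)^{-1/2}+\|\nabla^2y\|_\infty/T\}. \tag{S6}$$

*Step 2: estimated artifact functions.* Let $d_b$ be $\hat b-b$ minus the vector of constants $c_1$. Constants do not affect within-scan covariances, so
$$\hat C-\tilde C=-\langle R,d_b\rangle-\langle d_b,R\rangle+\langle d_b,d_b\rangle-\frac{T-1}{T^2}\sum_t(\hat\Lambda-\Lambda)(M_t). \tag{S7}$$
The weight $1+\operatorname{tr}\langle R,R\rangle$ is admissible. Cauchy–Schwarz, Lemma S1 and Theorem 4 give
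$$P_n\|\hat C-\tilde C\|^2=O_P(\delta_n^2).$$

Expand $y(\hat C)$ about $\tilde C$ and multiply by $\varpi$. By (S7), the terms that are linear in the estimation errors are frame averages of entries of $d_b$ and $\hat\Lambda-\Lambda$. Their weights are bounded, or are bounded multiples of entries of $R_t-\bar R$. These weights do not involve any estimate and are admissible. The remaining terms average to $O_P(\delta_n^2)$. Hence
$$P_n[\varpi\{\hat Y-y(\tilde C)\}]=O_P(\rho_n).$$
By Cauchy–Schwarz and (C2), replacing $\varpi$ by $\hat\varpi$ changes this average by $O_P(n^{-1/4}\delta_n)=o_P(n^{-1/2})$. Together with (S6), this gives
$$P_n\{\hat\varpi(\hat Y-Y^I)\}=O_P\{(nT)^{-1/2}+\|\nabla^2y\|_\infty/T\}+o_P(n^{-1/2}). \tag{S8}$$
Since $y$ is Lipschitz, we also have $P_n(\hat Y-Y^I)^2=O_P(T^{-1}+\delta_n^2)$.

*Step 3: covariate adjustment.* Direct algebra gives
$$\begin{aligned}\hat\theta_a-\theta_a^I-P_nD_a={}&P_n\{\hat\varpi(\hat Y-Y^I)\}+P_n\{(\hat\varpi-\varpi)(Y^I-\xi_a)\}\\&+P_n\{(1-\varpi)(\hat\xi_a-\xi_a)\}-P_n\{(\hat\varpi-\varpi)(\hat\xi_a-\xi_a)\}.\end{aligned}$$
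On each fold, conditionally on the other folds, the second and third terms have mean zero and variance $o_P(n^{-1})$. Here we use the bounded conditional second moment of $Y^I$, which follows from (B3) and (C1). The fourth term is $o_P(n^{-1/2})$ by Cauchy–Schwarz and (C2). The first term is bounded in (S8). ∎
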